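\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\calS}{\mathcal S}
\newcommand{\ii}{\mathrm i}

\title[Lipschitz functions along antipodal geodesics]{Lipschitz Functions along Antipodal Geodesics and a Non-Additive Steinitz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

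\begin{document}

\begin{abstract}
Given $m$ functions on the $n$-dimensional hypercube, each $1$-Lipschitz, we find an isometric cycle of length $2n$ on which every one of them varies by at most
\[
52\sqrt{m\ln n}\;n^{1/4}.
\]
For one function and half of the cycle, the Leader--Long conjecture predicts a constant bound, and Hollom's theorem gives $O(\sqrt n)$. The order $\sqrt n$ cannot be improved when the starting vertex is uniformly random. We pass this barrier, but we do not reach a constant and we do not settle the conjecture. As a consequence we obtain a Steinitz-type rearrangement lemma for non-additive set functions. The proof uses a Borsuk--Ulam theorem to show that each function either is nearly constant on a suitable cycle or oscillates many times along it, and a martingale estimate to exclude the second alternative.
\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Hypercube; antipodal geodesic; Lipschitz function; non-additive discrepancy; Dold's theorem.

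\section{Introduction}\label{sec:intro}

\subsection{Antipodal geodesics and the Leader--Long conjecture}
The \emph{hypercube} $Q_n$ has vertex set $\{-1,1\}^n$, and two vertices are adjacent when they differ in one coordinate. An \emph{antipodal geodesic} is a path of length $n$ from a vertex $x$ to $-x$. It changes each coordinate exactly once. The following conjecture strengthens conjectures of Norine and of Feder and Subi~\cite{FS}.

\begin{conjecture}[Leader and Long~\cite{LL}]\label{conj:LL}
In every red--blue coloring of the edges of $Q_n$, some antipodal geodesic changes color at most once.
\end{conjecture}

A function $f:Q_n\to\R$ is \emph{$1$-Lipschitz} if $|f(x)-f(y)|\le1$ for every edge $xy$. Given such a function, color $xy$ by the parity of $\min\{\lfloor f(x)\rfloor,\lfloor f(y)\rfloor\}$. On two consecutive edges these minima differ by at most one, so they are equal when the colors agree. Hence $f$ varies by less than $q+2$ along a path with $q$ color changes, and Conjecture~\ref{conj:LL} implies the following statement.

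\begin{conjecture}[Lipschitz consequence of Conjecture~\ref{conj:LL}]\label{conj:lip}
Every $1$-Lipschitz function on $Q_n$ varies by less than $3$ along some antipodal geodesic.
\end{conjecture}

Wu and Yang~\cite{WY} proved Norine's conjecture, but the antipodal path that they find need not be a geodesic. For geodesics, the best general result is that of Hollom~\cite{Hollom}, who obtained $(\pi/2+o(1))\sqrt n$ color changes. This gives the same bound in Conjecture~\ref{conj:lip}. No argument that starts at a uniformly random vertex $x$ can improve the order: the function $\frac12\sum_ix_i$ changes by $|\sum_ix_i|$ between $x$ and $-x$, and this is typically of order $\sqrt n$.

The closest work on Lipschitz functions is by Hollender, Manurangsi, Meka, and Suksompong~\cite{HMMS} and, independently, Dupr\'e la Tour and Fujii~\cite{DF}. In the case of two parts, their theorem gives a vertex $x$ such that each of $m$ given $1$-Lipschitz functions differs by $O(\sqrt{m\ln(2m)})$ between $x$ and $-x$. It controls the two ends of a geodesic, but not the vertices between them.

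We control the whole geodesic, and lower the exponent of $n$ from $1/2$ to $1/4$. This is a partial result. Both conjectures remain open, and we do not improve Hollom's bound on the number of color changes.

\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$ and $\Z_p=\Z/p\Z$. The vertex $x^i$ is obtained from $x$ by changing coordinate $i$. The \emph{oscillation} of a function on a set $X$ is $\osc_Xf=\max_Xf-\min_Xf$. Time is measured on the circle $\T=\R/2\Z$, and $\ii$ is the imaginary unit.

\subsection{Great cycles and the results}
\begin{definition}\label{def:cycle}
Let $x_0\in Q_n$ and let $\pi$ be a permutation of $[n]$. Put $x_t=x_{t-1}^{\pi(t)}$ and $x_{n+t}=-x_t$ for $1\le t\le n$. The closed walk $x_0,x_1,\ldots,x_{2n}=x_0$ is the \emph{great cycle} determined by $(x_0,\pi)$.
\end{definition}

Any $n$ consecutive edges of a great cycle form an antipodal geodesic. For $n\ge2$ and $m\ge1$, put
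\[
B(m,n)=52\sqrt{m\ln n}\;n^{1/4}.
\]

\begin{theorem}[Nearly level great cycles]\label{thm:main}
Let $n\ge2$, and let $f_1,\ldots,f_m:Q_n\to\R$ be $1$-Lipschitz. There is a great cycle $\gamma$ such that $\osc_\gamma f_a\le B(m,n)$ for every $a\in[m]$.
\end{theorem}

The \emph{component graph} of a red--blue edge coloring has a node for each component of the red spanning subgraph and for each component of the blue spanning subgraph. A red and a blue component are adjacent when they share a vertex.

\begin{corollary}\label{cor:main}
Let $n\ge2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\varphi_1,\ldots,\varphi_m$ be real functions on the subsets of $[n]$, each changing by at most $1$ when one element is added. There is a cyclic order of $[n]$ such that
\[
|\varphi_a(I)-\varphi_a(I')|\le2B(m+1,n)+1
\]
for every $a\in[m]$ and all arcs $I,I'$ of $\lfloor n/2\rfloor$ consecutive elements.
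\item For every partition of the vertices of $Q_n$ into $m$ nonempty classes, there are a class and a great cycle all of whose vertices lie within Hamming distance $B(m,n)$ of that class.
\item If the component graph of a red--blue coloring of $Q_n$ is a tree, then there is a great cycle any two of whose vertices are joined in $Q_n$ by a walk with at most $2B(1,n)+2$ color changes.
\end{enumerate}
\end{corollary}

For additive functions, part~(a) holds with a bound $O(m)$ by the Steinitz lemma~\cite{GS}. Its proof uses linear dependencies among the elements, which general set functions do not have. Proposition~\ref{prop:lower} shows that the bound in Theorem~\ref{thm:main} must be at least $\sqrt{m/2}$ when $m\le n$. We know no lower bound that grows with $n$ for fixed $m$.

\subsection{Plan of the paper and of the proof}
Section~\ref{sec:consequences} deduces Corollary~\ref{cor:main} and gives the lower bound. The theorem is proved in Sections~\ref{sec:phases}--\ref{sec:sturm}, with the parameters $j=\lceil\sqrt n\rceil$ and $L=\sqrt{2mj\ln n}$.

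\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item (Section~\ref{sec:phases}) We describe a great cycle by the times at which its coordinates change. Shifting these times in blocks gives a family $\Omega$ of cycles. Along the cycle $v\in\Omega$, the function $f_a$ becomes a step function $f_a^v$ on $\T$.
\item (Section~\ref{sec:variation}) The initial times can be chosen so that no $f_a^v$ makes $2j+2$ large swings.
\item (Section~\ref{sec:weights}) Each point $u$ of a highly connected space gives weights on $\Omega$, and hence averages $F_a^u$ of the functions $f_a^v$. A single member of $\Omega$ approximates all these averages.
\item (Section~\ref{sec:choice}) We choose $u$ so that the part of each $F_a^u$ lying outside a strip of width $22L$ has no Fourier coefficients of order at most $j$.
\item (Section~\ref{sec:sturm}) A function with no such coefficients either vanishes or changes sign at least $2j+2$ times.
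\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A $1$-Lipschitz function has oscillation at most $n$, so we may assume $m<n^2$. Fix the family given by Lemma~\ref{lem:offset}. Lemma~\ref{lem:choice} provides a point $u$ and numbers $c_1,\ldots,c_m$ such that each function
\[
G_a=\operatorname{sgn}(F_a^u-c_a)\max\{|F_a^u-c_a|-11L,\,0\}
\]
is orthogonal to $e^{\pi\ii l\theta}$ for $0\le l\le j$. By Lemma~\ref{lem:round}, some $v\in\Omega$ satisfies $|f_a^v-F_a^u|\le2L$ on $\T$ for every $a$.

Suppose that some $G_a$ is not identically zero. By Lemma~\ref{lem:sturm}, there are $2j+2$ points in cyclic order at which $F_a^u$ is alternately above $c_a+11L$ and below $c_a-11L$. Between any two cyclically consecutive points, $f_a^v$ therefore changes by more than $22L-4L=18L$. This contradicts Lemma~\ref{lem:offset}.

Thus every $G_a$ vanishes. It follows that $\osc_\T F_a^u\le22L$ and $\osc_\T f_a^v\le26L$. Since $j\le2\sqrt n$, we have $26L\le B(m,n)$, and the great cycle of $v$ has the required property.
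\end{proof}

The use of necklace weights followed by independent rounding, in Steps~3 and~4, comes from~\cite{HMMS,DF}; the underlying space is the one in Alon's necklace theorem~\cite{Alon}. The rounding error grows with the number of equations imposed. What we add is Steps~2 and~5 and the truncation in Step~4, which together allow $O(\sqrt n)$ equations per function to control all $2n$ vertices of the cycle.

\section{Consequences and a lower bound}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:main} from Theorem~\ref{thm:main}]
(a) Identify a vertex with the set of its positive coordinates, and write $B=B(m+1,n)$. Apply the theorem to $\varphi_1,\ldots,\varphi_m$ and the cardinality function, and let $(A_t)_{t\in\Z_{2n}}$ be the resulting cycle. As $|A_t|+|A_{t+n}|=n$, we have $\bigl||A_t|-n/2\bigr|\le B/2$.

Each element enters once during the cycle and leaves $n$ steps later. Order the elements cyclically by their times of entry. If $i$ enters at step $t$, then $A_t$ is an arc ending at $i$. It differs in at most $(B+1)/2$ elements from the arc of length $\lfloor n/2\rfloor$ ending at $i$. Hence the values of $\varphi_a$ on two arcs of this length differ by at most $B+(B+1)$.

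(b) Let $f_a$ be the distance to the $a$-th class. The function belonging to the class of $x_0$ vanishes at $x_0$, so it is at most $B(m,n)$ on the whole cycle.

(c) Root the tree. The two components containing a vertex $x$ form an edge $e(x)$ of the tree; let $f(x)$ be the smaller depth of its ends. If $xy$ is an edge of $Q_n$, then $e(x)$ and $e(y)$ have a common end, so $f$ is $1$-Lipschitz. Take the cycle $\gamma$ given by the theorem. The edges $e(x)$ with $x\in\gamma$ form a subtree whose depths differ by at most $B(1,n)+1$. This subtree has diameter at most $2B(1,n)+2$. Finally, a path of length $q$ in the component graph gives a walk with at most $q$ color changes between any vertices of its end components.
\end{proof}

The next statement is the usual Hadamard example from discrepancy theory.

\begin{proposition}\label{prop:lower}
If $m\le n$, there are $m$ functions on $Q_n$, each $1$-Lipschitz, such that on every antipodal geodesic one of them has oscillation at least $\sqrt{m/2}$.
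\end{proposition}
\begin{proof}
Let $h$ be the largest power of two not exceeding $m$, and let $(H_{ai})$ be a Hadamard matrix of order $h$. Put $f_a(x)=\frac12\sum_{i\le h}H_{ai}x_i$ for $a\le h$, and $f_a=0$ otherwise. Orthogonality gives $\sum_{a\le h}(f_a(x)-f_a(-x))^2=h^2$ for every $x$. Some term is at least $h\ge m/2$.
\end{proof}

\section{From phase vectors to great cycles}\label{sec:phases}

\subsection{The parameters}
From now on, $n\ge2$, $1\le m<n^2$, and $f_1,\ldots,f_m$ are fixed. Put
\[
j=\lceil\sqrt n\rceil,\qquad J=2mj,\qquad k=2j+3,\qquad L=\sqrt{J\ln n}.
\]
By Bertrand's postulate, choose a prime $p$ with $j<p\le2j$. Then
\begin{equation}\label{eq:parameters}
2\le j\le n,\qquad p\le n^2,\qquad J\ge4,\qquad k-1\le J+2,\qquad L>\tfrac76.
\end{equation}

\subsection{Phase vectors}
For $b\in\T^n$ and $\theta\in\T$, define a vertex $X^b(\theta)$ by
\[
X^b(\theta)_i=\begin{cases}1&\text{if }\theta-b_i\in[0,1)\pmod2,\\-1&\text{otherwise.}\end{cases}
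\]
Coordinate $i$ changes at the times $b_i$ and $b_i+1$. Adding $\tau$ to all the phases $b_i$ replaces $X^b(\theta)$ by $X^b(\theta-\tau)$.

Call $b$ \emph{generic} if the $b_i$ are nonzero and distinct modulo $1$. In this case, as $\theta$ runs from $0$ to $2$, the vertex $X^b(\theta)$ traverses a great cycle. Its permutation lists the coordinates in increasing order of the fractional parts of the $b_i$. Its starting vertex records which $b_i$ lie in $(1,2)$. If $b$ is uniform in $\T^n$, then it is almost surely generic, and the starting vertex and the permutation are independent and uniform.

\subsection{Shifting blocks of phases}
Let $\Omega$ be the set of vectors $v\in\Z_p^n$ for which at most $J$ indices $i<n$ have $v_i\ne v_{i+1}$. Such a vector can be specified by $J$ positions and $J+1$ values, so
\begin{equation}\label{eq:size}
|\Omega|\le n^Jp^{J+1}\le n^{3J+2}.
\end{equation}
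An \emph{offset} is a vector $\omega\in\T^n$ such that none of the numbers $\omega_i$ and $\omega_i-\omega_{i'}$, for $i\ne i'$, is a multiple of $1/p$. Almost every vector is an offset. Given an offset, put
\[
b(v)=\omega+\frac{2v}p,\qquad f_a^v(\theta)=f_a\bigl(X^{b(v)}(\theta)\bigr)\qquad(v\in\Omega).
\]
Every $b(v)$ is generic, so $f_a^v$ lists the values of $f_a$ along a great cycle.

The $2pn$ points $\omega_i+l/p$, with $i\in[n]$ and $0\le l<2p$, divide $\T$ into half-open arcs of the form $[\alpha,\beta)$, which we call \emph{cells}. Let $\calS$ be the finite-dimensional space of real functions that are constant on each cell. It contains every $f_a^v$, and it is invariant under rotation by $2/p$.

\section{A family of cycles with few large swings}\label{sec:variation}

\subsection{Statement}
\begin{lemma}[A good offset]\label{lem:offset}
There is an offset such that, for every $v\in\Omega$, every $a\in[m]$, and all points $\theta_1,\ldots,\theta_{2j+2}$ in cyclic order on $\T$,
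\[
\sum_{l=1}^{2j+2}\bigl|f_a^v(\theta_{l+1})-f_a^v(\theta_l)\bigr|\le18L(2j+2),
\]
where $\theta_{2j+3}=\theta_1$.
\end{lemma}

For an antipodal geodesic $x_0,\ldots,x_n$ and a function $f$, define the \emph{$k$-variation}
\[
V_k=\max_{0=t_0\le t_1\le\cdots\le t_k=n}\ \sum_{l=1}^k\bigl|f(x_{t_l})-f(x_{t_{l-1}})\bigr|.
\]
Lemma~\ref{lem:offset} follows from the next estimate, which holds for every $k\ge1$.

\begin{lemma}[Variation along a random geodesic]\label{lem:tail}
Let $f$ be $1$-Lipschitz, and let $x_0$ and $\pi$ be independent and uniform. For every $s>0$,
\[
\Pr\bigl(V_k>4s\sqrt n+k\bigr)\le6n^{k-1}e^{-s^2/2}.
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:offset} from Lemma~\ref{lem:tail}}
\begin{proof}[Proof of Lemma~\ref{lem:offset}]
Choose $\omega$ uniformly in $\T^n$. For each fixed $v$, the vector $b(v)$ is uniform, so each of the two halves $x_0,\ldots,x_n$ and $x_n,\ldots,x_{2n}$ of its cycle is a uniformly random antipodal geodesic. Apply Lemma~\ref{lem:tail} with $s=4L$ to both halves, all $v$, and all $f_a$. By~\eqref{eq:parameters}, \eqref{eq:size}, and $12m<n^6$, the total failure probability is at most
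\[
12m\,|\Omega|\,n^{k-1}n^{-8J}<n^{6+(3J+2)+(J+2)-8J}=n^{10-4J}<1.
\]
Thus some offset makes all these variations at most $16L\sqrt n+k$.

After a cyclic relabeling, the points $\theta_l$ correspond to indices $0\le t_1\le\cdots\le t_{2j+2}\le2n$ on the cycle. Inserting the indices $0$, $n$, and $2n$ cannot decrease the cyclic sum, and it divides each half into at most $2j+3=k$ intervals. The sum is therefore at most $32L\sqrt n+2k$. Now $32L\sqrt n\le16L(2j+2)$, and $2k\le\frac73(2j+2)\le2L(2j+2)$ by~\eqref{eq:parameters}.
\end{proof}

\subsection{Proof of the variation estimate}
We use two classical inequalities.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item If $M_1,\ldots,M_n$ are martingale differences, and each lies in an interval of length $2$ determined by the past, then $\Pr(\sum_tM_t\ge s\sqrt n)\le e^{-s^2/2}$; see~\cite{Hoeffding,McDiarmid}.
\item If $g_1,\ldots,g_n\in[-1,1]$ have mean $\bar g$, and $S$ is a uniformly random $t$-subset of $[n]$, then $W=\sum_{i\in S}g_i-t\bar g$ satisfies $\E e^{\lambda W}\le e^{\lambda^2t/2}$ for every real $\lambda$; see~\cite[Section~6]{Hoeffding}.
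\end{enumerate}
Passing to the complement of $S$ changes the sign of $W$. Hence $t$ may be replaced in the bound of (H2) by $t^*=\min\{t,n-t\}$.

The proof follows the forward--backward martingale decomposition of Lyons and Zheng~\cite{LZ}, used for reversible Markov chains in~\cite{NPSS}. For such a chain the two drifts cancel. Along a geodesic they differ, because one averages over unused directions and the other over used ones. A comparison of used and unused directions also underlies Hollom's bound~\cite{Hollom}.

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Put $S_t=\{\pi(1),\ldots,\pi(t)\}$, $g_i(x)=f(x^i)-f(x)$, and $\Delta_t=f(x_t)-f(x_{t-1})$. Define
\[
\alpha_t=\frac1{n-t}\sum_{i\notin S_t}g_i(x_t)\quad(0\le t<n),\qquad
\beta_t=\frac1t\sum_{i\in S_t}g_i(x_t)\quad(0<t\le n).
\]
All the numbers $g_i(x)$, $\Delta_t$, $\alpha_t$, and $\beta_t$ lie in $[-1,1]$.

\emph{Step 1: two martingales.} Given $x_0,\pi(1),\ldots,\pi(t-1)$, the direction $\pi(t)$ is uniform outside $S_{t-1}$, and $\Delta_t=g_{\pi(t)}(x_{t-1})$. Thus $M_t=\Delta_t-\alpha_{t-1}$, for $t=1,\ldots,n$, are martingale differences.

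Given instead $x_0,\pi(t+1),\ldots,\pi(n)$, both $S_t$ and $x_t$ are known, the direction $\pi(t)$ is uniform in $S_t$, and $-\Delta_t=g_{\pi(t)}(x_t)$. Thus $M'_t=-\Delta_t-\beta_t$, for $t=n,\ldots,1$, are martingale differences as well.

We have $2\Delta_t=M_t-M'_t+\alpha_{t-1}-\beta_t$. Summing this for $q<t\le r$, where $0\le q<r\le n$, gives
\begin{equation}\label{eq:decomposition}
2\bigl(f(x_r)-f(x_q)\bigr)=\sum_{q<t\le r}(M_t-M'_t)+\sum_{q<t<r}(\alpha_t-\beta_t)+\alpha_q-\beta_r.
\end{equation}
Let $\Sigma$ be the set of sequences in $\{-1,1\}^n$ with at most $k-1$ sign changes. Then $\Sigma=-\Sigma$ and $|\Sigma|\le2n^{k-1}$. Take a partition attaining $V_k$, and apply~\eqref{eq:decomposition} to each of its intervals of positive length, multiplied by a sign that makes the left side nonnegative. Adding the results, we obtain
\begin{equation}\label{eq:three}
2V_k\le\max_{\varepsilon\in\Sigma}\sum_t\varepsilon_tM_t+\max_{\varepsilon\in\Sigma}\sum_t\varepsilon_tM'_t+Y+2k,
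\qquad Y=\sum_{t=1}^{n-1}|\alpha_t-\beta_t|.
\end{equation}
By (H1) and a union bound, each maximum exceeds $s\sqrt n$ with probability at most $2n^{k-1}e^{-s^2/2}$.

\emph{Step 2: the difference of the drifts.} Fix $1\le t<n$. Given $\pi$, the vertex $x_t$ is uniform, so $x_t$ and $S_t$ are independent. Condition on $x_t$, and define $W$ as in (H2) from the numbers $g_i(x_t)$ and the set $S_t$. Then
\[
\beta_t-\alpha_t=\Bigl(\frac1t+\frac1{n-t}\Bigr)W,\qquad\text{so}\qquad|\alpha_t-\beta_t|\le\frac{2|W|}{t^*}.
\]
Put $\sigma_t=2/\sqrt{t^*}$. From (H2) and $e^{|y|}\le e^y+e^{-y}$ we get
\[
\E\exp\bigl(\lambda|\alpha_t-\beta_t|/\sigma_t\bigr)\le2e^{\lambda^2/2}\qquad(\lambda\ge0).
\]
The sum $\sigma=\sum_{t=1}^{n-1}\sigma_t$ is at most $4\sum_{1\le l\le n/2}l^{-1/2}\le8\sqrt{n/2}<6\sqrt n$. The variable $Y/\sigma$ is a convex combination of the variables $|\alpha_t-\beta_t|/\sigma_t$. Convexity of the exponential therefore gives $\E e^{\lambda Y/\sigma}\le2e^{\lambda^2/2}$, with no independence between different times needed. Markov's inequality with $\lambda=s$ yields
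\[
\Pr\bigl(Y>6s\sqrt n\bigr)\le2e^{-s^2/2}.
\]

\emph{Step 3: conclusion.} Outside an event of probability at most $(4n^{k-1}+2)e^{-s^2/2}$, the right side of~\eqref{eq:three} is at most $8s\sqrt n+2k$.
\end{proof}

For the rest of the paper we fix an offset given by Lemma~\ref{lem:offset}.

\section{Averaging over the family}\label{sec:weights}

\subsection{Necklace weights}
Let $K$ be the join of $J+1$ copies of the discrete set $\Z_p$. A point $u\in K$ consists of numbers $\lambda_0,\ldots,\lambda_J\ge0$ with sum $1$ and labels $g_0,\ldots,g_J\in\Z_p$, where $g_l$ is disregarded if $\lambda_l=0$. The space $K$ is $(J-1)$-connected; see~\cite[Chapter~6]{Matousek}. An element $g\in\Z_p$ acts on $K$ by adding $g$ to every label, and we write $u+g$ for the result.

Given $u$, cut $[0,n]$ into consecutive intervals $I_0,\ldots,I_J$ of lengths $n\lambda_0,\ldots,n\lambda_J$. For $i\in[n]$, $g\in\Z_p$, and $v\in\Z_p^n$, put
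\[
w_i^u(g)=\sum_{l:\,g_l=g}\operatorname{length}\bigl(I_l\cap[i-1,i]\bigr),\qquad
\mu_u(v)=\prod_{i=1}^nw_i^u(v_i).
\]
Each $w_i^u$ is a probability distribution on $\Z_p$ that depends continuously on $u$. Thus $\mu_u$ is a product measure that depends continuously on $u$.

The measure $\mu_u$ is supported on $\Omega$. Indeed, if $\mu_u(v)>0$, then for each $i$ there is an index $l(i)$ such that $v_i=g_{l(i)}$ and $I_{l(i)}\cap[i-1,i]$ has positive length. The sequence $l(i)$ is nondecreasing, so it changes at most $J$ times. Moreover, $w_i^u$ is a point mass unless one of the $J$ cuts lies in $(i-1,i)$. Hence at most $J$ coordinates are random under $\mu_u$.

\subsection{Averages and rounding}
Define
\[
F_a^u=\sum_{v\in\Omega}\mu_u(v)f_a^v\in\calS.
\]
This function depends continuously on $u$. Replacing $u$ by $u+g$ adds $g$ to every coordinate of the random vector $v$, and so adds $2g/p$ to every phase. Therefore
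\begin{equation}\label{eq:rotation}
F_a^{u+g}(\theta)=F_a^u(\theta-2g/p).
\end{equation}

\begin{lemma}[Rounding]\label{lem:round}
For every $u\in K$ there is $v\in\Omega$ such that $|f_a^v(\theta)-F_a^u(\theta)|\le2L$ for all $a\in[m]$ and $\theta\in\T$.
\end{lemma}
\begin{proof}
McDiarmid's inequality~\cite{McDiarmid} states that a function of at most $J$ independent variables, which changes by at most $1$ when one variable changes, differs from its mean by more than $y$ with probability at most $2e^{-2y^2/J}$.

Draw $v$ from $\mu_u$. Changing $v_i$ can alter only coordinate $i$ of $X^{b(v)}(\theta)$, so the inequality applies to $f_a^v(\theta)$ for fixed $a$ and $\theta$. With $y=2L$, the failure probability is at most $2n^{-8}$. It is enough to test one point in each of the $2pn\le n^4$ cells. The total failure probability is at most $2mn^{-4}<1$.
\end{proof}

\section{Choosing the weights from the functions}\label{sec:choice}

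\subsection{Statement}
For $y\in\R$, put
\[
\psi(y)=\operatorname{sgn}(y)\max\{|y|-11L,\,0\}.
\]
This function is continuous and nondecreasing, and it vanishes exactly on $[-11L,11L]$.

\begin{lemma}[Vanishing low harmonics]\label{lem:choice}
There are $u\in K$ and $c_1,\ldots,c_m\in\R$ such that
\[
\int_\T\psi\bigl(F_a^u(\theta)-c_a\bigr)\,e^{\pi\ii l\theta}\,d\theta=0\qquad(a\in[m],\ 0\le l\le j).
\]
\end{lemma}

The constants $c_a$ handle $l=0$. The point $u$ handles the other frequencies.

\subsection{Centering the strip}
Call $c\in\R$ a \emph{center} of $F\in\calS$ if $\int_\T\psi(F-c)=0$.

\begin{lemma}\label{lem:center}
Every $F\in\calS$ has a center $c$, and the function $PF=\psi(F-c)$ does not depend on which center is used. The map $P:\calS\to\calS$ is continuous and commutes with rotation by $2/p$.
\end{lemma}
\begin{proof}
The integral is continuous in $c$, nonnegative at $c=\min F$, and nonpositive at $c=\max F$. Hence there is a center in $[\min F,\max F]$.

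If $c<c'$ are both centers, then $\psi(F-c)-\psi(F-c')$ is a nonnegative member of $\calS$ with integral zero. Every cell has positive length, so this function vanishes. Thus $P$ is well defined. It commutes with the rotation because rotating $F$ does not change its centers.

Let $F_\nu\to F$, and choose centers $c_\nu\in[\min F_\nu,\max F_\nu]$. These numbers are bounded, so every subsequence has a further subsequence on which $c_\nu$ converges. By continuity of $\psi$, the limit is a center of $F$, and $PF_\nu\to PF$ along this further subsequence. Hence $PF_\nu\to PF$.
\end{proof}

\subsection{The equivariant map}
We use the following case of Dold's theorem~\cite{Dold}; see also~\cite[Section~6.2]{Matousek}. If $\Z_p$ acts on a $d$-connected finite simplicial complex, and acts freely and orthogonally on the sphere $S^d$, then there is no continuous equivariant map from the complex to the sphere.

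\begin{proof}[Proof of Lemma~\ref{lem:choice}]
Define $\Psi:K\to\C^{mj}$ by
\[
\Psi(u)_{a,l}=\int_\T(PF_a^u)(\theta)\,e^{\pi\ii l\theta}\,d\theta\qquad(a\in[m],\ l\in[j]).
\]
By Lemma~\ref{lem:center} and~\eqref{eq:rotation}, this map is continuous and satisfies
\[
\Psi(u+g)_{a,l}=e^{2\pi\ii lg/p}\,\Psi(u)_{a,l}.
\]
Let $\Z_p$ act on $\C^{mj}$ by these multipliers. Since $p$ is prime and $1\le l\le j<p$, no multiplier equals $1$ when $g\ne0$. The action is therefore free on the unit sphere, which has dimension $2mj-1=J-1$.

If $\Psi$ had no zero, then $\Psi/\|\Psi\|$ would be an equivariant map from the $(J-1)$-connected complex $K$ to this sphere, contrary to Dold's theorem. Choose $u$ with $\Psi(u)=0$, and let $c_a$ be a center of $F_a^u$.
\end{proof}

\section{A function without low harmonics changes sign often}\label{sec:sturm}

The last ingredient is the Sturm--Hurwitz theorem~\cite{Hurwitz}. We include its classical proof in the form needed for step functions.

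\begin{lemma}[Sturm--Hurwitz]\label{lem:sturm}
Let $G\in\calS$ be nonzero, and suppose that $\int_\T G(\theta)e^{\pi\ii l\theta}\,d\theta=0$ for $0\le l\le j$. Then there are $2j+2$ points in cyclic order at which $G$ is alternately positive and negative.
\end{lemma}
\begin{proof}
Since $G$ is real, the hypothesis holds for all $|l|\le j$. The case $l=0$ shows that $G$ takes both signs. List the cells on which $G\ne0$ in cyclic order, and group them into maximal runs of equal sign. The number of runs is an even number $2q\ge2$. If $q\ge j+1$, choose one point from each of $2j+2$ consecutive runs.

Suppose instead that $q\le j$. Choose cell endpoints $\tau_1,\ldots,\tau_{2q}\in[0,2)$, one at each passage from a run to the next, and put
\[
U(\theta)=\prod_{r=1}^{2q}\sin\frac{\pi(\theta-\tau_r)}2.
\]
The number of factors is even, so $U$ is a linear combination of the functions $e^{\pi\ii l\theta}$ with integers $|l|\le q$. Hence $\int_\T GU=0$.

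On the other hand, $U$ vanishes on $\T$ exactly at the points $\tau_r$, and it changes sign at each of them. Thus $GU$ is everywhere nonnegative or everywhere nonpositive. It is nonzero in the interior of every cell on which $G\ne0$, so $\int_\T GU\ne0$, a contradiction.
\end{proof}

\section*{AI usage declaration}
The results and the text of this paper were produced by Claude, an AI system. The proofs have not been independently checked.

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon, Splitting necklaces, \emph{Adv. Math.} 63 (1987), 247--253.

\bibitem{Dold} A.~Dold, Simple proofs of some Borsuk--Ulam results, \emph{Contemp. Math.} 19 (1983), 65--69.

\bibitem{DF} M.~Dupr\'e la Tour and K.~Fujii, Discrepancy and fair division for non-additive valuations, preprint, 2025.

\bibitem{FS} T.~Feder and C.~Subi, On hypercube labellings and antipodal monochromatic paths, \emph{Discrete Appl. Math.} 161 (2013), 1421--1426.

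\bibitem{GS} V.~S.~Grinberg and S.~V.~Sevast'yanov, Value of the Steinitz constant, \emph{Funct. Anal. Appl.} 14 (1980), 125--126.

\bibitem{Hoeffding} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{HMMS} A.~Hollender, P.~Manurangsi, R.~Meka, and W.~Suksompong, Discrepancy beyond additive functions with applications to fair division, in \emph{Innovations in Theoretical Computer Science (ITCS)}, 2026.

\bibitem{Hollom} L.~Hollom, Hypercube geodesics with few colour changes, arXiv:2605.20184, 2026.

\bibitem{Hurwitz} A.~Hurwitz, \"Uber die Fourierschen Konstanten integrierbarer Funktionen, \emph{Math. Ann.} 57 (1903), 425--446.

\bibitem{LL} I.~Leader and E.~Long, Long geodesics in subgraphs of the cube, \emph{Discrete Math.} 326 (2014), 29--33.

\bibitem{LZ} T.~J.~Lyons and W.~Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, \emph{Ast\'erisque} 157--158 (1988), 249--271.

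\bibitem{Matousek} J.~Matou\v sek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{McDiarmid} C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics 1989}, Cambridge University Press, 1989, 148--188.

\bibitem{NPSS} A.~Naor, Y.~Peres, O.~Schramm, and S.~Sheffield, Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces, \emph{Duke Math. J.} 134 (2006), 165--197.

\bibitem{WY} H.~Wu and N.~Yang, A chain-level Borsuk--Ulam obstruction proof of Norine's antipodal-coloring conjecture, arXiv:2607.19276, 2026.

\end{thebibliography}
\end{document}
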